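\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sieg}{\mathfrak H}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
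\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Projective connections and period vector fields]{Projective connections, period vector fields and Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Every compact Riemann surface has a projective structure. In higher dimension even the infinitesimal version, a holomorphic normal projective connection (h.n.p.c.), is rare. Kobayashi and Ochiai \cite{KO} showed that the compact K\"ahler--Einstein manifolds which have one are
\begin{enumerate}
\item projective space $\PP_m$,
\item the finite \'etale quotients of tori,
\item the compact quotients of the ball $\BB_m$.
\end{enumerate}
Jahnke and Radloff found further projective examples in dimension three \cite{JR04}. In \cite{JR09} they proved the following theorem, the part about abelian schemes under the additional assumption that the connection is flat. We give a direct proof, in which flatness plays no role.

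\begin{theorem}\label{main}
Let $M$ be a projective manifold of dimension $m$ which has a h.n.p.c.\ and is not K\"ahler--Einstein. Then $K_M$ is nef. If $K_M$ is abundant, then after a finite \'etale covering $M$ is an abelian scheme $p:M\to C$ over a compact Shimura curve, and:
\begin{enumerate}
\item The Arakelov inequality $2\deg p_*\Omega^1_{M/C}\le(m-1)\deg K_C$ is an equality.
\item $M\simeq Z\times_C\dots\times_CZ$, where $Z\to C$ is a Kuga fiber space attached to $\Cor_{F/\Q}(A)$, for a quaternion division algebra $A$ over a totally real number field $F$ with
\[A\otimes_\Q\R\simeq M_2(\R)\oplus\HH\oplus\dots\oplus\HH.\]
\end{enumerate}
For any abelian scheme of positive relative dimension over a compact curve of genus $\ge2$, conditions (1) and (2) are equivalent up to finite \'etale covering, and each implies that the total space has a flat h.n.p.c.
\end{theorem}

As in \cite{JR09}, \emph{abundant} means that a positive multiple of $K_M$ is globally generated. The covering needed to pass from (1) to (2) consists of a base change and an isogeny, neither of which affects (1); compare the formulation in \cite{JR15}. The families $Z$ are defined in section~\ref{quat}.

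The proof in \cite{JR09} rests on several structure theorems, and so does the published version \cite{JR15}. Kawamata's equidimensionality theorem, the Beauville--Bogomolov decomposition and Koll\'ar's theorem on manifolds with large fundamental group \cite{Ko} produce the abelian scheme. An inequality of Viehweg and Zuo \cite{VZ07} shows that its base is a curve. Their classification \cite{VZ04}, which uses Simpson's correspondence and Takeuchi's arithmeticity criterion, then gives (2). We use none of these results. Three arguments, each given in full, take their place.

\emph{Periods are vector fields} (section~\ref{torus}). Near a smooth fiber of the Iitaka fibration, the periods define vector fields which preserve every holomorphic affine connection. So they satisfy a linear differential equation with holomorphic coefficients, and they extend across the singular fibers. Their flows give the \'etale covering by an abelian scheme.

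\emph{The Schwarz lemma determines the family} (section~\ref{schemes}). Its equality case shows that the base is a curve and that the period map is $\tau\mapsto\tau1_g$. This formula also exhibits the projective structure.

\emph{The quaternion algebra comes from the monodromy Lie algebra} (section~\ref{quat}). One simple ideal of this Lie algebra consists of the pure quaternions of $A$.

We do share the classical tools of \cite{JR09}: Mori's theorems, the theorems of Aubin and Yau, and the result of Kobayashi and Ochiai above. Several ideas are also borrowed. Lemma~\ref{split} is the Atiyah class computation of \cite{JR04,Ra,JR09}. The continuation of infinitesimal automorphisms is due to Nomizu \cite{No}, see also \cite{Am}; for symmetries of holomorphic connections on elliptic surfaces and on tori see \cite{Du,DM}. The use of symmetric line bundles to obtain a multisection is classical. M\"oller and Viehweg \cite{MV} relate the Arakelov equality to the Kobayashi metric, and the diagonal disc occurs as an equality case of a Schwarz lemma in \cite{Rig}. The Galois argument of section~\ref{quat} is of the kind used by Mumford \cite{Mu} and Satake \cite{Sa}; Moonen \cite{Moo} treats all Shimura curves in $\cA_g$.

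Since flatness is not assumed, we obtain:

\begin{corollary}
A projective manifold with a h.n.p.c.\ and abundant canonical bundle has a finite \'etale covering with a flat h.n.p.c.
\end{corollary}

For flat connections it is shown in \cite{JR15} that $K_M$ is abundant whenever it is nef. We do not reprove this addition to \cite{JR09}. A proof of the abundance conjecture in general has been announced in \cite{OA}; nothing below depends on it.

\medskip
\noindent{\bf Notations.} Manifolds are complex and connected. We write $\Sieg_g$ for the Siegel upper half space, $\HH$ for Hamilton's quaternions and $\|\cdot\|$ for the operator norm. The flow of a holomorphic vector field is taken in real time.

\section{Holomorphic normal projective connections}

\subsection{The Atiyah class}
A holomorphic vector bundle $E$ on a manifold $M$ has an Atiyah class $a(E)\in H^1(M,\End E\otimes\Omega^1_M)$, normalised so that its trace is $c_1(E)$. It is compatible with pull back and direct sums. It vanishes if and only if $E$ has a holomorphic connection, and on a compact K\"ahler manifold the real Chern classes of $E$ are then zero \cite{At}.

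\begin{definition}
Let $m=\dim M$ and let $\eta$ be a $(1,1)$-form representing $\delta=c_1(K_M)/(m+1)\in H^1(M,\Omega_M^1)$. Then $M$ has a \emph{h.n.p.c.} if $a(T_M)$ is represented by the $\End T_M$-valued form
\begin{equation}\label{atiyah}
R(u,\bar v)w=-\eta(u,\bar v)\,w-\eta(w,\bar v)\,u.
\end{equation}
\end{definition}

This is the definition of \cite{JR09} in Dolbeault notation. It passes to \'etale coverings. A \emph{flat} h.n.p.c.\ is one given by a projective structure, that is, by an atlas with values in $\PP_m$ and projective linear transition maps.

\subsection{Splittings}
The following computation will be applied to rational curves and to the zero section of an abelian scheme.

\begin{lemma}\label{split}
Let $\nu:X\to M$ be a morphism of projective manifolds, where $M$ has a h.n.p.c. Suppose that $\nu^*T_M=P\oplus W$ with $d\nu(T_X)\subset P$. Then
\[c_1(P)=-(\rk P+1)\,\nu^*\delta,\qquad c_1(W)=-(\rk W)\,\nu^*\delta.\]
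If $d\nu:T_X\to P$ is an isomorphism, then $X$ has a h.n.p.c.
\end{lemma}

\begin{proof}
The classes $a(P)$ and $a(W)$ are represented by the diagonal blocks of
\[w\longmapsto-\nu^*\eta(u,\bar v)\,w-\eta\bigl(w,\overline{d\nu(v)}\bigr)\,d\nu(u),\qquad u,v\in T_X.\]
The second term takes values in $P$ and has trace $-\nu^*\eta(u,\bar v)$. This gives both formulas. If $P=T_X$, then the block of $P$ is \eqref{atiyah} for $X$ and $\nu^*\eta$.
\end{proof}

\section{Rational curves}

We use the following classical theorems about a projective manifold $X$.
\begin{itemize}
\item[(a)] If $K_X$ is not nef and $\nu^*T_X$ is ample for every nonconstant $\nu:\PP_1\to X$, then $X$ is a projective space (Mori \cite{Mor}; see \cite[I, Theorem 4.2]{MP}).
\item[(b)] If $(X,D)$ is a klt pair and $K_X+D$ is not nef, then $X$ contains a rational curve (cone theorem, \cite[Theorem 3.7]{KM}).
\item[(c)] If $K_X$ is ample or numerically trivial, then $X$ is K\"ahler--Einstein. If the real classes $c_1(X)$ and $c_2(X)$ vanish, then $X$ is a finite \'etale quotient of a torus \cite{Au,Ya}.
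\end{itemize}

\begin{proposition}\label{rational}
Let $M\not\simeq\PP_m$ be a projective manifold with a h.n.p.c. Then $M$ contains no rational curve, and $K_M$ is nef.
\end{proposition}

\begin{proof}
Let $\nu:\PP_1\to M$ be nonconstant. Write $\nu^*T_M=P\oplus W$, where $P$ is a sum of line bundles of degree $>0$ and $W$ a sum of line bundles of degree $\le0$. The nonzero map $d\nu:\cO(2)\to\nu^*T_M$ lands in $P$, so $\deg P>0$. The first formula of Lemma~\ref{split} gives $\deg\nu^*\delta<0$, and the second then forces $W=0$. Hence (a) applies, a contradiction. Nefness follows from (b).
\end{proof}

\begin{lemma}\label{big}
If a projective manifold $X$ has no rational curve and $K_X$ is big, then $K_X$ is ample.
\end{lemma}

\begin{proof}
Write $K_X\sim_\Q H+D$ with $H$ ample and $D$ effective. For small rational $\epsilon>0$ the divisor $K_X+\epsilon D$ is nef by (b). So $(1+\epsilon)K_X\sim_\Q(K_X+\epsilon D)+\epsilon H$ is ample.
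\end{proof}

\section{Torus fibrations}\label{torus}

\begin{proposition}\label{cover}
Let $f:M\to Y$ be a surjective morphism with connected fibers from a projective manifold to a normal projective variety, and let $g=\dim M-\dim Y>0$. Suppose that $Y$ is covered by open sets $U$ such that $T_M$ has a holomorphic connection on $f^{-1}(U)$. Then some finite \'etale covering of $M$ is an abelian scheme of relative dimension $g$ over a compact submanifold $N\subset M$.
\end{proposition}

Before the proof we fix conventions for period maps and study a smooth family of tori.

\subsection{Period maps}
Write the elements of $M_{g\times2}(\R)$ as pairs of columns $\alpha=(x,y)$, and put $Q(\alpha,\alpha')=y^tx'-x^ty'$. A point $T\in\Sieg_g$ determines the complex structure $J$ for which $(x,y)\mapsto Tx+y\in\C^g$ is complex linear. These are exactly the complex structures which preserve $Q$ and satisfy $Q(\alpha,J\alpha)>0$ for $\alpha\ne0$. The Cayley transform $T\mapsto(T-i)(T+i)^{-1}$ identifies $\Sieg_g$ with the bounded domain
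\[\Dom_g=\{W\in M_g(\C)\mid W=W^t,\ \|W\|<1\}.\]
A polarized family of abelian varieties with zero section is given by a local system $\Lambda$ of lattices, an integral symplectic form $Q$ on $\Lambda$, and such complex structures on the fibers of $\Lambda_\R$. The condition on these is that the \emph{period map} to $\Dom_g$, read in a flat real symplectic frame, be holomorphic. The total space is $\Lambda_\R/\Lambda$. See \cite{BL}.

\subsection{Period fields}
Let $X=(\C^g\times U)/\Z^{2g}$ be a family of tori over a ball $U$, where $\lambda\in\Z^{2g}$ acts by $(z,t)\mapsto(z+\lambda(t),t)$. We call
\[\xi=\sum_k\lambda^k(t)\frac{\partial}{\partial z_k}\]
a \emph{period field}. The period fields are exactly the vertical holomorphic vector fields on $X$ whose flow at time $1$ is the identity.

\begin{lemma}\label{killing}
A period field $\xi$ preserves every holomorphic connection $\nabla$ on $T_X$.
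\end{lemma}

\begin{proof}
The bundles $T_{X/U}$ and $T_X/T_{X/U}$ have the global frames $\partial/\partial z_k$ and $\partial/\partial t_j$, which are killed by the Lie derivative $\cL_\xi$. Hence $\cE=\Omega^1_X\otimes\Omega^1_X\otimes T_X$ has an $\cL_\xi$-stable filtration with four graded pieces, each with a global frame killed by $\cL_\xi$. Holomorphic functions on $X$ are constant on the fibers, so they too are killed by $\xi$. Therefore $\cL_\xi^4=0$ on $H^0(X,\cE)$.

Let $\phi_s$ be the flow of $\xi$. Since $\cL_\xi\nabla\in H^0(X,\cE)$, the fifth derivative of $s\mapsto\phi_s^*\nabla-\nabla$ vanishes. At each point of $X$ this function is thus a polynomial in $s$. It vanishes for all $s\in\Z$, so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Fix an ample line bundle $H$ on $M$. Let $Y^0\subset Y$ be a smooth dense Zariski open set over which $f$ is smooth, and put $M^0=f^{-1}(Y^0)$.

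\emph{Step 1. The period fields on $M^0$.} On a fiber $M_y$ over $Y^0$, the bundle $T_M|_{M_y}$ has a holomorphic connection and the normal bundle is trivial. So the real Chern classes of $M_y$ vanish, and $M_y$ is covered by a torus by (c). The translations form the unique maximal abelian subgroup of finite index in $\pi_1(M_y)$ (Bieberbach). Over a small ball $U\subset Y^0$ this subgroup defines a Galois covering $X\to f^{-1}(U)$ by a family of tori as above.

The intrinsic description of the period fields shows that deck transformations permute them and that they agree on overlaps. They therefore define a subsheaf $\Lambda\subset T_{M^0}$ which is a local system of lattices of rank $2g$. Evaluation identifies $\Lambda_{\R,x}$ with the tangent space at $x$ of the fiber of $f$, which gives it a complex structure $J_x$. The class $c_1(H)$ on the covering torus gives a polarization $Q$. The period map of $(\Lambda,Q,J)$ is holomorphic and is locally constant along the fibers of $f$.

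\emph{Step 2. $(\Lambda,Q,J)$ extends to $M$.} Let $\nabla$ be a holomorphic connection on $f^{-1}(U)$, where now $U\subset Y$ is as in the hypothesis. Let $B\subset f^{-1}(U)$ be a coordinate ball and $x_0\in B\cap M^0$. By Lemma~\ref{killing}, a germ $\xi\in\Lambda_{x_0}$ satisfies $\cL_\xi\nabla=0$. In terms of Christoffel symbols,
\[\partial_i\partial_j\xi^k=\sum_l\bigl(\Gamma^l_{ij}\,\partial_l\xi^k-\Gamma^k_{lj}\,\partial_i\xi^l-\Gamma^k_{il}\,\partial_j\xi^l-\xi^l\,\partial_l\Gamma^k_{ij}\bigr).\]
So $u=(\xi^k,\partial_j\xi^k)$ solves a linear system $du=\Theta u$, where $\Theta$ is a matrix of holomorphic $1$-forms on all of $B$. Solving it along the segments starting at $x_0$ extends $\xi$ to a holomorphic vector field on $B$. As $B\cap M^0$ is connected, the identity theorem shows that $\Lambda$ is constant on $B\cap M^0$ and consists of these fields. Thus $\Lambda$ extends to a local system of holomorphic vector fields on $M$, and $Q$ extends with it.

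The period map $\Pi:B\cap M^0\to\Dom_g$ is bounded, so it extends holomorphically to $B$. If $\|\Pi(x)\|=1$ at some point, then $|v^t\Pi w|$ attains the maximum $1$ there for suitable unit vectors $v,w$. It is then constant, which is impossible on $M^0$. Hence $\Pi(B)\subset\Dom_g$, and $\cA=\Lambda_\R/\Lambda$ is a polarized family of abelian varieties over all of $M$.

\emph{Step 3. The flows.} On the total space of $\Lambda_\R$ consider the vector field which in flat trivializations is $(x,\xi)\mapsto(\xi(x),0)$. Its trajectories are the flow lines of $\xi$, with $\xi$ continued along the way. The derivative of $\Pi$ along $\xi$ vanishes on $M^0$, hence everywhere. So $J$ and $Q(\xi,J\xi)$ are constant on trajectories. Since $M$ is compact, $Q(\xi,J\xi)$ is a proper function on $\Lambda_\R$, and the trajectories exist for all time.

Let $e(x,\xi)\in M$ be the point reached at time $1$. Over $M^0$ the smooth map $e$ is addition in the covering tori. By density it therefore has the following properties over all of $M$. It descends to a holomorphic map $e:\cA\to M$. The line bundle $L_x=e^*H|_{\cA_x}$ has Chern class $Q$. Finally,
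\begin{equation}\label{add}
e\bigl(e(x,\xi),\zeta\bigr)=e(x,\xi+\zeta),
\end{equation}
where the fibers of $\Lambda_\R$ at $x$ and $e(x,\xi)$ are identified along the trajectory.

In particular $L_x$ is ample, so $e|_{\cA_x}$ is finite. A nonzero $\xi\in\Lambda_{\R,x}$ cannot vanish at $x$, since $e$ would then contract the image of $\R\xi$. Hence evaluation embeds $\Lambda_{\R,x}$ in $T_{M,x}$ for every $x\in M$.

\emph{Step 4. A transversal.} The formula
\[\sigma(x)=L_x\otimes(-1)^*L_x^{-1}\in\Pic^0(\cA_x)\]
defines a holomorphic section of the dual family of $\cA$. Let $\varphi:\cA_x\to\Pic^0(\cA_x)$ be the isogeny $\xi\mapsto t_\xi^*L_x\otimes L_x^{-1}$. By \eqref{add} we have $L_{e(x,\xi)}=t_\xi^*L_x$. As $(-1)^*$ is inversion on $\Pic^0$, it follows that
\[\sigma\bigl(e(x,\xi)\bigr)=\sigma(x)+2\varphi(\xi).\]
Since $2\varphi$ is surjective, $\sigma$ has zeros. Since $2\varphi$ is \'etale, the derivative of $\sigma$ at a zero $x$ maps $\Lambda_{\R,x}$ isomorphically onto the tangent space of $\Pic^0(\cA_x)$. So a connected component $N$ of the zero set is a compact complex submanifold of codimension $g$, and
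\[T_{M,x}=T_{N,x}\oplus\Lambda_{\R,x}\qquad(x\in N).\]
This says that $e:\cA|_N\to M$ is a local isomorphism at $(x,0)$. For a flat local section $\xi$ of $\Lambda_\R$, the map $e(\cdot,\xi)$ is a composition of local flows, hence a local isomorphism. For $x'$ near $x$ and small $\zeta$ we have $e(x',\xi+\zeta)=e(e(x',\zeta),\xi)$, so $e:\cA|_N\to M$ is a local isomorphism at $(x,\xi)$ as well. As $\cA|_N$ is compact, it is a finite \'etale covering of $M$. In particular it is projective.
\end{proof}

\section{Abelian schemes}\label{schemes}

Let $p:M\to N$ be a polarized abelian scheme of relative dimension $g\ge1$ over a compact ball quotient of dimension $n\ge1$, and put $E=p_*\Omega^1_{M/N}$. We call $p$ \emph{diagonal} if $n=1$ and, in a suitable real symplectic frame, the period map on the universal covering $\Sieg_1$ of $N$ is $\tau\mapsto\tau1_g\in\Sieg_g$.

\begin{proposition}\label{schwarz}
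We have $(n+1)\,c_1(E)\cdot K_N^{n-1}\le g\,K_N^n$, with equality if and only if $p$ is diagonal.
\end{proposition}

For $n=1$ this is the Arakelov inequality of Theorem~\ref{main}.

\begin{proof}
Let $\Pi:\BB_n\to\Dom_g$ be the period map. The forms
\[\beta=-\frac i{2\pi}\partial\bar\partial\log(1-|t|^2),\qquad\omega=-\frac i{2\pi}\partial\bar\partial\log\det(1-W\overline W)\]
on $\BB_n$ and $\Dom_g$ are invariant under $\mathrm{Aut}(\BB_n)$ and $Sp_{2g}(\R)$, respectively. The form $(n+1)\beta$ represents $c_1(K_N)$. The form $\Pi^*\omega$ represents $c_1(E)$, because the squared Hodge norm of $dz_1\wedge\dots\wedge dz_g$ is a constant times $\det\operatorname{Im}T=\det(1-W\overline W)/|\det(1-W)|^2$.

To compare the two forms at a point, move that point and its image to $0$. For unit vectors $v,w,w'$, the Schwarz lemma for the function $s\mapsto w^t\Pi(sv)w'$ on the unit disc gives
\[\|\Pi(sv)\|\le|s|,\qquad\|d\Pi_0(v)\|\le1.\]
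Hence $\tr\bigl(d\Pi_0(v)\,d\Pi_0(v)^*\bigr)\le g$, with equality only if $d\Pi_0(v)$ is unitary. This means $\Pi^*\omega\le g\beta$, and integration against $\beta^{n-1}$ proves the inequality.

Suppose that equality holds. Then $\Pi^*\omega=g\beta$, so $d\Pi_0(v)$ is unitary for every unit vector $v$. The homogeneous polynomial $\det d\Pi_0(v)$ of degree $g$ thus has no zero in $\C^n\setminus\{0\}$. Therefore $n=1$.

The symmetric unitary matrix $\Pi'(0)$ can be written as $uu^t$ with $u$ unitary. After the symplectic change of frame $W\mapsto u^{-1}W(u^t)^{-1}$ we have $\Pi'(0)=1_g$. The function $\tr\Pi(s)/s$ is bounded by $g$ and equals $g$ at $0$, so it is constant. A matrix of norm $\le1$ and trace $g$ is the identity. Hence $\Pi(s)=s1_g$, which the Cayley transform turns into $\tau\mapsto\tau1_g$. Conversely, this map satisfies $\Pi^*\omega=g\beta$.
\end{proof}

Let $\cG_g$ be the group of the maps
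\[\alpha\mapsto\rho\,\alpha\,\gamma^{-1},\qquad\rho\in O(g),\ \gamma\in SL_2(\R),\]
of $M_{g\times2}(\R)$. It preserves $Q$ and maps onto $PSL_2(\R)$ with compact kernel. The complex structure $J_\tau$ belonging to $\tau1_g$ is right multiplication by the real matrix $j_\tau$ with $j_\tau\binom\tau1=i\binom\tau1$. These matrices have determinant $1$ and trace $0$, and $j_{\gamma\tau}=\gamma j_\tau\gamma^{-1}$. So they span $\mathfrak{sl}_2(\R)$ and generate the algebra $M_2(\R)$.

\begin{proposition}\label{flat}
If $p$ is diagonal, then its monodromy group lies in $\cG_g$, and $M$ has a flat h.n.p.c.
\end{proposition}

\begin{proof}
Let $\gamma\in SL_2(\R)$ represent a deck transformation of $\Sieg_1$, with monodromy $\mu$. Both $\mu$ and $\alpha\mapsto\alpha\gamma^{-1}$ carry $J_\tau$ to $J_{\gamma\tau}$. So they differ by a map commuting with all $J_\tau$, which must be left multiplication by a matrix $\rho$. As it preserves $Q$, we have $\rho\in O(g)$.

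Let $\Lambda\subset M_{g\times2}(\R)$ be the lattice. In the fiber coordinate $z=\alpha\binom\tau1$, the deck transformations of the universal covering $\C^g\times\Sieg_1$ of $M$ are
\begin{equation}\label{action}
(z,\tau)\longmapsto\left(\frac{\rho\bigl(z+\lambda\binom\tau1\bigr)}{\gamma_{21}\tau+\gamma_{22}},\ \frac{\gamma_{11}\tau+\gamma_{12}}{\gamma_{21}\tau+\gamma_{22}}\right),\qquad\lambda\in\Lambda.
\end{equation}
They are linear in the homogeneous coordinates $[z:\tau:1]$ of $\PP_{g+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{rational}, $K_M$ is nef and $M$ has no rational curve. Let $K_M$ be abundant and let $f:M\to Y$ be the Iitaka fibration, with $n=\dim Y$ and $g=m-n$. Since $M$ is not K\"ahler--Einstein, (c) and Lemma~\ref{big} give $0<n<m$.

For small open $U\subset Y$, a multiple of $K_M$ is trivial on $f^{-1}(U)$. So $\delta$ vanishes there, and by \eqref{atiyah} so does $a(T_M)$. By Proposition~\ref{cover} we may replace $M$ by an abelian scheme $p:M\to N$, where $N$ has dimension $n$ and contains no rational curve.

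Along the zero section we have $T_M|_N=T_N\oplus E^*$. By Lemma~\ref{split}, $N$ has a h.n.p.c.\ and
\[c_1(K_N)=(n+1)\,\delta|_N,\qquad c_1(E)=g\,\delta|_N.\]
The bundle $K_M=p^*(K_M|_N)$ has Iitaka dimension $n$, so $K_M|_N$ is big, and hence so is $K_N$. By Lemma~\ref{big}, (c) and the theorem of Kobayashi and Ochiai, $N$ is a ball quotient. The two formulas give equality in Proposition~\ref{schwarz}. Thus $N$ is a curve of genus $\ge2$, and (1) holds.

By Proposition~\ref{schwarz}, an abelian scheme over such a curve satisfies (1) exactly when it is diagonal, and then it has a flat h.n.p.c.\ by Proposition~\ref{flat}. All remaining assertions now follow from Proposition~\ref{kuga} below.
\end{proof}

\section{The quaternionic examples}\label{quat}

\subsection{The families $Z$}
We recall Mumford's construction \cite{Mu} in the generality of \cite{VZ04,JR09}. Let $F$ be a totally real field of degree $d$, and $A$ a quaternion algebra over $F$ with
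\begin{equation}\label{places}
A\otimes_\Q\R\simeq M_2(\R)\oplus\HH^{d-1}.
\end{equation}
The elements of norm one form a simply connected algebraic group $G$ over $\Q$, with
\[G(\R)=SL_2(\R)\times SU(2)^{d-1},\qquad G(\C)=SL_2(\C)^d.\]
A torsion free arithmetic subgroup $\Gamma_0\subset G(\Q)$ acts freely and properly on $\Sieg_1$ through the first factor. The Shimura curve $\Gamma_0\backslash\Sieg_1$ has finite area, and it is compact if and only if $A$ is a division algebra \cite[Chapter IV]{Vi}.

The corestriction $\Cor_{F/\Q}(A)$ is a central simple $\Q$-algebra with complexification $M_2(\C)^{\otimes d}$. The norm map from $G$ to its unit group is defined over $\Q$, and over $\C$ it is $(x_1,\dots,x_d)\mapsto x_1\otimes\dots\otimes x_d$. Let $S$ be the simple module of the corestriction. The image of $G(\C)$ spans $M_2(\C)^{\otimes d}$, so $S$ is an irreducible representation of $G$ over $\Q$. Its complexification is a multiple of $(\C^2)^{\otimes d}$.

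Under $SL_2(\R)$, the space $S_\R$ is a multiple of the standard representation, and the compact group $SU(2)^{d-1}$ commutes with this action. We may therefore identify $S_\R$ with $M_{h\times2}(\R)$ so that $G(\R)$ acts through $\cG_h$. Let $A$ be a division algebra and let $S_\Z\subset S$ be a $\Gamma_0$-stable lattice. The \emph{Kuga fiber space}
\[Z\longrightarrow\Gamma_0\backslash\Sieg_1\]
is the quotient of $\C^h\times\Sieg_1$ by $S_\Z\rtimes\Gamma_0$, acting by \eqref{action}.

\subsection{Diagonal families are quaternionic}

\begin{proposition}\label{kuga}
The fiber powers of $Z$ are diagonal abelian schemes. Conversely, let $M\to C$ be diagonal. Then there are a Kuga fiber space $Z\to C'$, a finite \'etale covering $C'\to C$ and an isogeny
\[Z\times_{C'}\dots\times_{C'}Z\longrightarrow M\times_CC'.\]
\end{proposition}

\begin{proof}
The space of $G(\R)$-invariant alternating forms on $S_\R$ is defined over $\Q$ and contains $Q$. Take a rational element $Q'$ close to $Q$. By invariance under $SL_2(\R)$ it has the form $y^tbx'-x^tby'$ with $b$ symmetric, and $b$ is positive definite since it is close to $1_h$. So a multiple of $Q'$ is a polarization, and an orthonormal basis for the corresponding multiple of $b$ shows that $Z$ is diagonal. The same then holds for its fiber powers.

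Now let $M\to C$ be diagonal, with lattice $\Lambda\subset M_{g\times2}(\R)$, and put $V=\Lambda\otimes\Q$. By the proof of Proposition~\ref{flat}, the monodromy group $\Gamma$ lies in $\cG_g$ and projects isomorphically onto $\pi_1(C)\subset PSL_2(\R)$.

\emph{Step 1. The algebra.} Let $\fg\subset\End V$ be the Lie algebra of the Zariski closure of $\Gamma$. Then $\fg_\R\subset\mathfrak{so}(g)\oplus\fs$, where $\fs=\mathfrak{sl}_2(\R)$. The projection to $\fs$ is onto, because a cocompact Fuchsian group is Zariski dense. So $\fg_\R\cap\fs$ is an ideal of $\fs$. It is not zero, for otherwise $\fg_\R$ would embed in $\mathfrak{so}(g)$ and could not have the noncompact quotient $\fs$. Hence $\fg_\R$ is the direct sum of $\fs$ and a compact Lie algebra.

In particular $\fg$ is reductive, and it has a simple ideal $\fh$ over $\Q$ with $\fs\subset\fh_\R$. Like every simple Lie algebra, $\fh$ is absolutely simple over its centroid, which is a number field $F$ \cite[Chapter X]{Ja}. The simple ideals of $\fh_\R$ are the algebras $\fh\otimes_FF_v$, for the infinite places $v$. One of them is $\fs$ and the others are compact. So $F$ is totally real and $\dim_F\fh=3$. A simple Lie algebra of dimension three consists of the pure quaternions of a quaternion algebra $A$ over $F$, and here $A$ satisfies \eqref{places}.

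As $G$ is simply connected, the inclusion $\fh\subset\End V$ integrates to a representation $\iota:G\to GL(V)$ over $\Q$. As $G(\R)$ is connected, $\iota(G(\R))\subset\cG_g$. We choose the isomorphism \eqref{places} so that $\gamma\in SL_2(\R)\subset G(\R)$ acts by $\alpha\mapsto\alpha\gamma^{-1}$.

\emph{Step 2. The representation.} Under the first factor of $G(\C)=SL_2(\C)^d$, the space $V_\C$ is a multiple of the standard representation. The group $\mathrm{Aut}(\C)$ permutes the factors transitively and $\iota$ is defined over $\Q$, so the same holds for every factor. Thus $V_\C$ is a multiple of $(\C^2)^{\otimes d}$. Every irreducible summand $V'$ of $V$ therefore has $\Hom_G(S,V')\otimes\C\ne0$, so $V'\simeq S$. Hence $V\simeq S^r$ for some $r$. This isomorphism respects the complex structures $J_\tau$, which on both sides are given by $j_\tau^{-1}\in G(\R)$.

\emph{Step 3. The lattice.} The group $\Delta=\cG_g\cap GL(\Lambda)$ is discrete in $\cG_g$ and contains the cocompact subgroup $\Gamma$. So $\Gamma$ has finite index in $\Delta$. Choose a torsion free arithmetic subgroup $\Gamma_0\subset G(\Q)$ preserving $\Lambda$. Then $\iota(\Gamma_0)\subset\Delta$, and after passing to a subgroup of finite index we have $\iota(\Gamma_0)\subset\Gamma$.

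Now $C'=\Gamma_0\backslash\Sieg_1$ is an unramified covering of $C$ of finite area. So the covering is finite, $C'$ is compact, and $A$ is a division algebra. The family $M\times_CC'$ is given by the lattice $\Lambda$, the complex structures $J_\tau$ and the monodromy $\iota|_{\Gamma_0}$. Choose a $\Gamma_0$-stable lattice $S_\Z\subset S$ and scale it so that $S_\Z^r\subset\Lambda$. This inclusion induces the required isogeny.
\end{proof}

\begin{thebibliography}{VZ07}

\bibitem[Am]{Am} A. M. Amores, \emph{Vector fields of a finite type $G$-structure}, J. Differential Geom. 14 (1979), 1--6.

\bibitem[At]{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem[Au]{Au} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978), 63--95.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

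\bibitem[Du]{Du} S. Dumitrescu, \emph{Connexions affines et projectives sur les surfaces complexes compactes}, arXiv:0805.2816.

\bibitem[DM]{DM} S. Dumitrescu, B. McKay, \emph{Symmetries of holomorphic geometric structures on tori}, arXiv:1509.01145.

\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[JR04]{JR04} P. Jahnke, I. Radloff, \emph{Threefolds with holomorphic normal projective connections}, Math. Ann. 329 (2004), 379--400.

\bibitem[JR09]{JR09} P. Jahnke, I. Radloff, \emph{Holomorphic normal projective connections on projective manifolds}, arXiv:0903.4571.

\bibitem[JR15]{JR15} P. Jahnke, I. Radloff, \emph{Projective uniformization, extremal Chern classes and quaternionic Shimura curves}, Math. Ann. 363 (2015); arXiv:1404.2848.

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, \emph{Holomorphic projective structures on compact complex surfaces}, Math. Ann. 249 (1980), 75--94.

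\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993), 177--215.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MP]{MP} Y. Miyaoka, T. Peternell, \emph{Geometry of higher dimensional algebraic varieties}, Birkh\"auser, 1997.

\bibitem[MV]{MV} M. M\"oller, E. Viehweg, \emph{Kobayashi geodesics in $\cA_g$}, arXiv:0809.1018.

\bibitem[Moo]{Moo} B. Moonen, \emph{A classification of Shimura curves in $\cA_g$}, arXiv:2405.20673.

\bibitem[Mor]{Mor} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem[Mu]{Mu} D. Mumford, \emph{A note of Shimura's paper ``Discontinuous groups and abelian varieties''}, Math. Ann. 181 (1969), 345--351.

\bibitem[No]{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

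\bibitem[OA]{OA} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, github.com/openai/math.

\bibitem[Ra]{Ra} I. Radloff, \emph{On abelian families and holomorphic normal projective connections}, arXiv:math/0605478.

\bibitem[Rig]{Rig} \emph{Rigidity for Schwarz lemmas on K\"ahler manifolds}, preprint, arXiv:2612.14664.

\bibitem[Sa]{Sa} I. Satake, \emph{Algebraic structures of symmetric domains}, Princeton University Press, 1980.

\bibitem[VZ04]{VZ04} E. Viehweg, K. Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004), 233--287.

\bibitem[VZ07]{VZ07} E. Viehweg, K. Zuo, \emph{Arakelov inequalities and the uniformization of certain rigid Shimura varieties}, J. Differential Geom. 77 (2007), 291--352.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

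\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
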